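\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\begin{center}
 A short proof of the uniqueness of positive radial solutions
 to the super-critical Brezis-Nirenberg problem in a three-dimensional annulus
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract.}
A short, self-contained proof is given of the uniqueness theorem of Shioji,
Tanaka and Watanabe for positive radial solutions of
$\Delta v+\lambda v+v^p=0$, $p>5$, in an annulus of $\mathbb{R}^3$.
All cases of the theorem are derived together from the concavity of one
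phase function.
The same argument enlarges the region of uniqueness, and it gives a direct
proof of their necessary condition for existence in a ball.

\vspace{2ex}

\section{Introduction}

Let $\lambda>0$, $p>1$ and $0<a<b<\infty$.
This note concerns the Brezis-Nirenberg problem
\begin{equation*}
 \left\{
  \begin{array}{cl}
   \Delta v+\lambda v+v^p=0, & x\in\mathbb{R}^3,\ a<|x|<b, \\[1ex]
   v=0, & |x|\in\{a,b\}.
  \end{array}
 \right.
\end{equation*}
For a radial function $v(x)=u(|x|)$ it reads
\begin{equation}\label{A}
 \left\{
  \begin{array}{l}
   u''+\dfrac{2}{r}u'+\lambda u+u^p=0, \quad r\in(a,b), \\[2ex]
   u(a)=u(b)=0.
  \end{array}
 \right.
\end{equation}
Existence is settled by a standard fact, which we prove in the Appendix.

\begin{proposition}\label{existence}
 A positive solution of \eqref{A} exists exactly when $b-a<\pi/\sqrt{\lambda}$.
\end{proposition}

The study of uniqueness goes back to Ni and Nussbaum \cite{NN}.
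We recall two later results, in dimension three and as they are quoted in
\cite{STW}. For $p>5$ we write
\begin{equation*}
 \mu=\frac{p-5}{p+3}\in(0,1), \qquad
 r_0=\frac{\sqrt{2(p-5)}}{(p+3)\sqrt{\lambda}}
    =\frac{\sqrt{\mu(1-\mu)}}{2\sqrt{\lambda}}.
\end{equation*}

\medskip

\noindent{\bf Theorem A (Yao, Li and Chen \cite[Theorem 1.1]{YLC}).}
{\it Suppose $b-a<\pi/\sqrt{\lambda}$. The positive solution of \eqref{A} is
unique if $1<p\le5$, and also if $p>5$ and $r_0\notin(a,b)$.}

\bigskip

\noindent{\bf Theorem B (Shioji and Watanabe; see \cite[Theorem B]{STW}).}
{\it The positive solution of \eqref{A} is unique if $p>5$ and
$b-a<\pi/\sqrt{\lambda}\le a+b$.}

\bigskip

Shioji, Tanaka and Watanabe \cite[Theorem 1.2]{STW} extended the super-critical
range of these results. Their theorem consists of cases (i)--(iii) below, and
our purpose is to give a simple proof of it. Case (iv) is a by-product.

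\begin{theorem}\label{main}
 Let $p>5$, $\lambda>0$ and $0<a<b<a+\pi/\sqrt{\lambda}$.
 Each of the following conditions implies that \eqref{A} has exactly one
 positive solution\textup{:}
 \begin{enumerate}
  \item $r_0\le a$ or $b\le r_0$\textup{;}
  \item $\sqrt{\lambda}\,(b-a)\ge
        \pi-\arctan\left(\dfrac{2(p+3)\sqrt{\lambda}}{p-5}\,a\right)$\textup{;}
  \item $\sqrt{\lambda}\,(a+b)\le\dfrac{2\sqrt{2(p-5)}}{p+3}
        +\arccos\left(-\sqrt{\dfrac{p-5}{p+3}}\right)$\textup{;}
  \item $\sqrt{\lambda}\,(b-a)\le\pi-\arcsin\dfrac{4}{p-1}$.
 \end{enumerate}
\end{theorem}

\begin{remark}
 The assumption $b-a<\pi/\sqrt{\lambda}$ is necessary by
 Proposition \ref{existence}. In \cite{STW} it is understood in (i), as in
 Theorem A, and it is stated in (ii). It follows from (iii), whose right-hand
 side equals $\pi-\omega+\sin\omega\cos\omega<\pi$ with
 $\omega=\arccos\sqrt{\mu}$.
\end{remark}

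Case (iv) replaces the threshold $r_0$ for the inner radius by a number
smaller than $r_0/2$.

\begin{corollary}\label{inner}
 If $p>5$ and $r_0\sqrt{2/(p+3)}\le a<b<a+\pi/\sqrt{\lambda}$, then
 \eqref{A} has exactly one positive solution.
\end{corollary}

Uniqueness can fail for small $a$. By \cite[Theorem 1.4]{STW}, if $p>5$ and
\begin{equation}\label{B}
 \left\{
  \begin{array}{l}
   u''+\dfrac{2}{r}u'+\lambda u+u^p=0, \quad r\in(0,b), \\[2ex]
   u'(0)=u(b)=0
  \end{array}
 \right.
\end{equation}
has a positive solution, then \eqref{A} has at least three for all small $a$.
The multiplicity theorems of \cite{STW} are neither used nor reproved here.
The next statement was obtained in \cite{STW} by combining uniqueness with
multiplicity; we derive it directly.

\begin{corollary}\label{ball}
 For $p>5$, a positive solution of \eqref{B} can exist only if
 \begin{equation*}
  \frac{2\sqrt{2(p-5)}}{p+3}+\arccos\left(-\sqrt{\frac{p-5}{p+3}}\right)
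  <\sqrt{\lambda}\,b<\pi.
 \end{equation*}
\end{corollary}

The proof of (i)--(iii) in \cite[Section 4]{STW} has two parts.
First, a generalized Poho\v{z}aev identity and a uniqueness criterion are
quoted from Shioji and Watanabe. They reduce the theorem to showing that an
explicit function $Z$ changes sign once.
Second, the critical points of $Z$ are located in five parameter regions, by
comparing the graph of a tangent function with a line.

We keep this reduction, and our functions $J$ and $Z$ are those of Shioji and
Watanabe up to constant factors. The main simplification is in the second part.
We write $Z'=-R\sin\theta$ with $R>0$ and observe that $\theta$ is concave with
its maximum at $r_0$. Conditions (ii) and (iii) become $\theta(a)\ge\pi$ and
$\theta(r_0)\le\pi$, and no division into regions is needed.

We also prove the first part in full. The quadratic part of $J$ is a product of
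two Wronskians of known sign, which makes the identity immediate and reduces
the criterion to a single evaluation of a comparison function.
That function combines the Poho\v{z}aev functions of two solutions with a power
of their quotient. This device is due to Yanagida \cite{Y} and to Kawano,
Yanagida and Yotsutani \cite{KYY}; see also \cite{SW13}.
No shooting argument and no separate monotonicity lemma for the quotient are
required (compare \cite[Section 2]{STW2}).
Trigonometric Poho\v{z}aev multipliers in dimension three originate with Brezis
and Nirenberg \cite{BN}, and a related radial identity is given by Catrina
\cite{C}.

Section 2 contains the proof of Theorem \ref{main}, and Section 3 contains the
proofs of the corollaries.

\section{Proof of Theorem \ref{main}}

Replacing $u(r)$ by $\lambda^{-1/(p-1)}u(r/\sqrt{\lambda})$ and $(a,b)$ by
$(\sqrt{\lambda}\,a,\sqrt{\lambda}\,b)$, we take $\lambda=1$ from now on.
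In particular $b-a<\pi$. With $y=ru$, problem \eqref{A} becomes
\begin{equation}\label{Y}
 y''+y+r^{1-p}y^p=0 \quad\text{in } (a,b), \qquad y(a)=y(b)=0.
\end{equation}
A positive solution belongs to $C^2[a,b]$ and is concave, so $y'(a)>0>y'(b)$.
Put
\begin{equation*}
 \varphi=\sin(r-a), \quad \psi=\sin(b-r), \quad A=\varphi\psi, \quad
 Z=rA'-(1+\mu)A.
\end{equation*}
Then $\varphi,\psi>0$ in $(a,b)$ and $A'=\sin(a+b-2r)$. Hence
\begin{equation}\label{Zab}
 Z(a)=a\sin(b-a)>0, \qquad Z(b)=-b\sin(b-a)<0.
\end{equation}

\begin{lemma}\label{identity}
 For a positive solution $y$ of \eqref{Y}, define
 \begin{equation*}
  P_y=\varphi'y-\varphi y', \quad Q_y=\psi y'-\psi'y, \quad
  J_y=\frac{2}{p+1}Ar^{1-p}y^{p+1}-P_yQ_y.
 \end{equation*}
 Then $P_y,Q_y\ge0$ on $[a,b]$, $J_y(a)=J_y(b)=0$, and
 \begin{equation}\label{J}
  J_y'=\frac{p+3}{p+1}\,r^{-p}Z\,y^{p+1}.
 \end{equation}
\end{lemma}

\begin{proof}
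 We have $P_y(a)=Q_y(b)=0$, and \eqref{Y} gives $P_y'=\varphi r^{1-p}y^p$ and
 $Q_y'=-\psi r^{1-p}y^p$. This proves the first two assertions, and also
 \begin{equation*}
  (P_yQ_y)'=r^{1-p}y^p(\varphi Q_y-\psi P_y)=r^{1-p}y^p(2Ay'-A'y).
 \end{equation*}
 Thus $J_y'=\bigl[\frac{2}{p+1}(Ar^{1-p})'+A'r^{1-p}\bigr]y^{p+1}$,
 which is \eqref{J} because $1+\mu=2(p-1)/(p+3)$.
\end{proof}

The next proposition is a form of the criterion of Shioji and Watanabe quoted
in \cite[Proposition 4.2]{STW}.

\begin{proposition}\label{criterion}
 If $Z\ge0$ on $[a,\kappa]$ and $Z\le0$ on $[\kappa,b]$ for some
 $\kappa\in(a,b)$, then \eqref{Y} has at most one positive solution.
\end{proposition}

\begin{proof}
 Suppose that $y$ and $z$ are distinct positive solutions.
 By uniqueness for the initial value problem, we may assume $z'(a)<y'(a)$.
 The hypothesis on $Z$, \eqref{Zab} and Lemma \ref{identity} show that
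 $J_y>0$ in $(a,b)$.

 The quotient $\rho=z/y$ extends continuously to $[a,b]$, with the value
 $z'/y'$ at either end, so $\rho(a)<1$.
 The Wronskian $W=yz'-y'z$ vanishes at $a$ and $b$, and in $(a,b)$
 \begin{equation*}
  W=y^2\rho', \qquad W'=r^{1-p}y^pz\,(1-\rho^{p-1}).
 \end{equation*}
 Hence $W>0$ immediately to the right of $a$. Let $c$ be the first zero of $W$
 in $(a,b]$. Then $\rho'>0$ in $(a,c)$. Moreover $\rho(c)>1$, since otherwise
 $W'>0$ throughout $(a,c)$.

 Now consider the continuous function
 \begin{equation*}
  X=\rho^{p+1}J_y-J_z=P_zQ_z-\rho^{p+1}P_yQ_y.
 \end{equation*}
 We have $X(a)=0$, and \eqref{J} gives $X'=(\rho^{p+1})'J_y>0$ in $(a,c)$.
 Therefore $X(c)>0$.
 On the other hand, $(z,z')=\rho\,(y,y')$ at $r=c$, whether $c<b$ or $c=b$.
 Since $P_y$ and $Q_y$ are linear in $(y,y')$,
 \begin{equation*}
  X(c)=\bigl(\rho(c)^2-\rho(c)^{p+1}\bigr)P_y(c)Q_y(c)\le0,
 \end{equation*}
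 a contradiction.
\end{proof}

To study the sign of $Z$, we set, for $r\ge0$,
\begin{equation*}
 R(r)=\sqrt{\mu^2+4r^2}, \qquad \theta(r)=a+b-2r+\arctan\frac{2r}{\mu}.
\end{equation*}
Then
\begin{equation}\label{phase}
 Z'=-2r\cos(a+b-2r)-\mu\sin(a+b-2r)=-R\sin\theta.
\end{equation}
The derivative $\theta'=-2+2\mu/R^2$ is strictly decreasing and vanishes at
$r_0$. So $\theta$ is strictly concave with its maximum at $r_0$. Since
$\arctan(2r_0/\mu)=\arccos\sqrt{\mu}=\pi-\arccos(-\sqrt{\mu})$, the definition
of $\theta$ shows that
\begin{equation}\label{translate}
 \text{(ii)}\iff\theta(a)\ge\pi, \qquad \text{(iii)}\iff\theta(r_0)\le\pi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
 A positive solution exists by Proposition \ref{existence}.
 We suppose that it is not unique and show that all four conditions fail.

 By Proposition \ref{criterion} and \eqref{Zab}, there are $a<s<t<b$ with
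 $Z(s)<0<Z(t)$. We take $s$ to be a minimum point of $Z$ on $[a,t]$.
 The mean value theorem gives $a<r_1<s<r_2<t<r_3<b$ such that
 \begin{equation*}
  Z'(r_1)<0, \qquad Z'(r_2)>0, \qquad Z'(r_3)<0.
 \end{equation*}
 On $[a,b]$ we have $|a+b-2r|<\pi$, and so $-\pi<\theta<3\pi/2$.
 By \eqref{phase}, $\theta(r_1)$ and $\theta(r_3)$ lie in $(0,\pi)$.
 Concavity gives $\theta>0$ on $[r_1,r_3]$, and then \eqref{phase} forces
 $\theta(r_2)>\pi$.
 Hence the maximum point $r_0$ of $\theta$ lies in $(r_1,r_3)$, and
 \begin{equation*}
  a<r_0<b, \qquad \theta(a)<\theta(r_1)<\pi<\theta(r_0).
 \end{equation*}
 In view of \eqref{translate}, conditions (i), (ii) and (iii) all fail.

 Finally, $Z'(s)=0$ and $0<\theta(s)<3\pi/2$ imply $\theta(s)=\pi$.
 With $R=R(s)$, this gives $\sin(a+b-2s)=2s/R$ and $\cos(a+b-2s)=-\mu/R$.
 Since $2A(s)=\cos(a+b-2s)-\cos(b-a)$, we obtain
 \begin{equation*}
  0>2Z(s)=R+\frac{\mu}{R}+(1+\mu)\cos(b-a)\ge2\sqrt{\mu}+(1+\mu)\cos(b-a).
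 \end{equation*}
 Thus $b-a>\pi-\arccos\frac{2\sqrt{\mu}}{1+\mu}=\pi-\arcsin\frac{4}{p-1}$,
 because $\frac{1-\mu}{1+\mu}=\frac{4}{p-1}$. So (iv) fails as well.
\end{proof}

\section{Proofs of Corollaries \ref{inner} and \ref{ball}}

We continue to take $\lambda=1$.

\begin{proof}[Proof of Corollary \ref{inner}]
 The lower bound on $a$ is equivalent to
 \begin{equation*}
  \frac{2(p+3)}{p-5}\,a\ge\frac{4}{\sqrt{(p-5)(p+3)}}
  =\tan\left(\arcsin\frac{4}{p-1}\right).
 \end{equation*}
 Hence every $b\in(a,a+\pi)$ satisfies (ii) or (iv) of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ball}]
 Let $u$ be a positive solution of \eqref{B}. Then $y=ru$ solves \eqref{Y}
 with $a=0$, and identity \eqref{test} in the Appendix gives $b<\pi$.
 We use the notation of Section 2 with $a=0$.
 The computations leading to \eqref{J} and \eqref{phase} remain valid in
 $(0,b)$. The function $J_y=\frac{2}{p+1}Ar^2u^{p+1}-P_yQ_y$ is continuous on
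 $[0,b]$ and vanishes at both ends. Therefore
 \begin{equation}\label{int}
  \int_0^b rZu^{p+1}\,dr=0.
 \end{equation}
 If the claimed lower bound fails, then $\theta\le\theta(r_0)\le\pi$ by
 \eqref{translate}. Also $\theta$ is concave, $\theta(0)=b>0$, and
 $\theta>-\pi$ on $[0,b]$. By \eqref{phase}, $Z$ is nonincreasing on an initial
 subinterval of $[0,b]$ and nondecreasing on the rest, if any.
 As $Z(0)=0>Z(b)$, we get $Z\le0$ and $Z\not\equiv0$, contrary to \eqref{int}.
\end{proof}

\bigskip

\begin{center}
 {\sc Appendix}
\end{center}

\begin{proof}[Proof of Proposition \ref{existence}]
 It suffices to treat \eqref{Y}. If $y$ is a positive solution, testing the
 equation with $e(r)=\sin(\pi(r-a)/(b-a))$ yields
 \begin{equation}\tag{A.1}\label{test}
  \left(\frac{\pi^2}{(b-a)^2}-1\right)\int_a^b ye\,dr
  =\int_a^b r^{1-p}y^pe\,dr>0,
 \end{equation}
 so $b-a<\pi$.

 Conversely, let $b-a<\pi$. By Wirtinger's inequality,
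 $\int_a^b\bigl((w')^2-w^2\bigr)\,dr$ is the square of an equivalent norm on
 $H^1_0(a,b)$. This space embeds compactly in $C[a,b]$, so the integral attains
 a minimum $m>0$ under the constraint $\int_a^b r^{1-p}|w|^{p+1}\,dr=1$.
 Passing to $|w|$, we may take the minimizer $w$ to be nonnegative.
 It satisfies $w''+w+mr^{1-p}w^p=0$. It is therefore concave and, being
 nonzero, positive in $(a,b)$. Then $y=m^{1/(p-1)}w$ solves \eqref{Y}.
\end{proof}

\end{document}
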